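\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Sharp Change of Universality Class between Scale-free and Erd\H{o}s--R\'enyi Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze, without mean-field approximations, model A of G\'omez-Garde\~nes and Moreno, in which a parameter $\alpha$ interpolates between scale-free and homogeneous random networks. We obtain its exact degree distribution and prove that the interpolation is not smooth for percolation. For small $\alpha$ the transition is of infinite order, at a threshold given in closed form. For large $\alpha$ the giant component grows linearly. In between there is a multicritical point $\alpha_c$, where the constant in the essential singularity is halved, followed by power laws whose exponent takes every value in $[1,\infty)$. For the parameters of the original percolation study, $0.1<\alpha_c<0.43$.
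\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of complex networks concerns the effect of degree heterogeneity on collective behavior. To isolate this effect, it is useful to have a family of graphs that joins the Barab\'asi--Albert network \cite{ba} to a homogeneous random graph at fixed average degree. G\'omez-Garde\~nes and Moreno \cite{gm} built such a family by mixing preferential attachment (PA) with uniform links, which may point to nodes that have not yet joined the network. It has since served as a test bed for dynamical processes \cite{sync}. Reference \cite{gm} gives the growth of the connected set and mean-field equations for the degrees. From simulations, it describes the passage between the two limits in its model A as smooth, and it interprets percolation through the Molloy--Reed formula $p_c=\langle k\rangle/\langle k(k-1)\rangle$ \cite{mr}.

Static and growing networks, however, percolate in different ways. In static uncorrelated networks the giant component grows as a power of $p-p_c$, with an exponent fixed by the degree distribution \cite{cbh}. In growing networks the transition is of infinite order \cite{callaway,dms01,bjr05}. Eckhoff, M\"orters and Ortgiese \cite{emo} proved this, to logarithmic accuracy, for the PA networks of Ref.~\cite{dm}. Hazra, van der Hofstad and Ray \cite{hhr} found the exact threshold of pure PA with a fixed number of links per node, and critical windows have recently been obtained for graphs with a PA kernel \cite{window}. In these growing networks the linking probabilities are invariant under a rescaling of time. The interpolating model lacks this invariance, and its two linking processes are correlated. Changes in the order of the transition are known in hierarchical networks \cite{hier} and under rules that suppress large clusters \cite{oh}. To our knowledge, it has not been determined how ordinary percolation passes from the growing class to the static one along this path.

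In this paper we answer that question for model A. We construct the local limit of the network, and obtain from it the degree distribution, the size of the giant component and the threshold. We then find the critical behavior up to constant factors. The infinite-order transition survives a positive density of uniform links, and it gives way to power laws at a multicritical point. The main result is stated at the beginning of Sec.~\ref{sec:perc}.

\section{The model}

The network has $\Omega$ nodes and is generated as follows \cite{gm}.
\begin{itemize}
\item[(i)] A fixed number $m_0$ of nodes form a connected seed. The others are isolated.
\item[(ii)] The nodes outside the seed launch $m$ links each, one node after another. A node is \emph{active} if it is in the seed, has started to launch, or has received a link.
\item[(iii)] With probability $\alpha$, a link points to a uniformly chosen node among the other $\Omega-1$, active or not.
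\item[(iv)] Otherwise it points to an active node $i$ with probability proportional to $\hat k_i+A$, where $\hat k_i$ is the number of PA links that $i$ has received \cite{dms00}.
\end{itemize}
We apply these rules link by link and do not reject loops or repeated links. Throughout, $m\ge2$, $A>0$, $0<\alpha<1$, and
\begin{equation}
a=\alpha m,\qquad \mu=(1-\alpha)m,\qquad
\beta=\frac{\mu}{\mu+A(1+a)},\qquad B=A\beta,\qquad \varepsilon=\tfrac12-\beta .
\end{equation}
The limit $\Omega\to\infty$ is taken first, in probability. The letters $c,C$ denote positive constants that may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$. We write $x\wedge y=\min(x,y)$. Integrals without limits run over $(0,1)$.

\section{Network growth and degree evolution}

Let us first reveal the kind of every link and the targets of the uniform ones. This fixes the order in which the nodes become active. After $s\Omega$ steps, a node is inactive if it has neither launched nor received a uniform link. By the law of large numbers, the number of active nodes and the total PA weight, divided by $\Omega$, converge uniformly to
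\begin{equation}
n(s)=1-(1-s)e^{-as},\qquad D(s)=\mu s+An(s).
\end{equation}
The first formula is that of Ref.~\cite{gm}. Define $g$ by $g'/g=\mu/D$ and $g(1)=1$. Then, for a constant $g_0>0$,
\begin{equation}
g(s)=g_0s^{\beta}[1+O(s)],\qquad (D/g)'=An'/g .
\label{eq:g}
\end{equation}

For the PA links we use the urn representation of Refs.~\cite{bbcs,bo}. Rank the nodes by activation, and let $S_i$ be the total weight just before node $i$ becomes active. Among the links that go to nodes of rank at most $i$, the choice between $i$ and its predecessors is a P\'olya urn with initial weights $A$ and $S_i$. Take $\psi_1=1$ and independent $\psi_i\sim{\rm Beta}(A,S_i)$. Given these variables, the PA links are independent, and a link drawn when $r$ nodes are active goes to $i$ with probability $\psi_i\prod_{l=i+1}^r(1-\psi_l)$.

For activation times $b\ge\delta>0$, the variables $W_i=S_i\psi_i$ converge to independent Gamma variables of shape $A$ and unit scale. The $\psi_l$ have means $A/(A+S_l)$ and second moments $O(\Omega^{-2})$, so the product converges uniformly to $\exp(-\int_b^sAn'/D)$. By Eq.~(\ref{eq:g}), a PA link launched at time $s>b$ therefore goes to $i$ with probability
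\begin{equation}
[1+o(1)]\,\frac{W_i\,g(s)}{\Omega D(s)g(b)} .
\label{eq:hit}
\end{equation}
It goes to some node activated before $\delta$ with limiting probability $O((\delta/s)^{1-\beta})$.

Now explore the neighborhood of a random node. While finitely many nodes have been seen, each unseen link hits one of them with probability $O(1/\Omega)$. The incoming links thus become Poisson processes, and cycles have vanishing probability. Letting $\delta\to0$, we obtain the following tree.
\begin{itemize}
\item[(a)] The root has a uniform launching time $x$ and $m$ outgoing links. It receives uniform links at rate $a$, the first at an exponential time $\tau$. Its activation time $b=x\wedge\tau$ has density $n'$. It has a Gamma weight $W$ and receives PA links at rate $Wg'(s)/g(b)$ for $b<s<1$.
\item[(b)] The source of a link launched at $s$ is as in (a), with $x=s$ and $m-1$ further outgoing links.
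\item[(c)] The target of a uniform link launched at $s$ is as in (a), except that $b=x\wedge\tau\wedge s$.
\item[(d)] The target of a PA link launched at $s$ has the law (a) reweighted by $Wg(s){\bf 1}_{b<s}/[D(s)g(b)]$. In particular, its weight has shape $A+1$.
\end{itemize}
Explorations from two independent roots are asymptotically disjoint and independent. Hence the empirical distribution of neighborhoods converges in probability to the law of this tree.

\section{Network properties}

\emph{Degree distribution} - The root is activated at $b$ by its own launch with density $e^{-ab}$, and by a uniform link with density $a(1-b)e^{-ab}$. Averaging over $W$ gives
\begin{equation}
\sum_kP(k)z^k=z^m\int e^{-ab}\,[1+a(1-b)z]\,e^{-a(1-b)(1-z)}
\Big[1+(1-z)\Big(\frac1{g(b)}-1\Big)\Big]^{-A}db .
\end{equation}
The number of incoming PA links equals $k$ with probability $\frac{\Gamma(k+A)}{\Gamma(A)k!}\int n'g^A(1-g)^k\,db$. For large $k$ this integral is dominated by small $b$. The other links have a tail of Poisson type, uniformly in $b$, and do not alter the asymptotics. Thus
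\begin{equation}
P(k)\sim\frac{(1+a)\,\Gamma(A+1/\beta)}{\beta\,\Gamma(A)\,g_0^{1/\beta}}\;k^{-\gamma},
\qquad \gamma=1+\frac1\beta=2+\frac{A(1+\alpha m)}{(1-\alpha)m}.
\end{equation}
The network is scale-free for every $\alpha<1$. If $A\ge m$, then $\gamma>3$ for every $\alpha>0$.

\emph{Branching operator} - Let $f=(h,v)$ be a pair of functions with values in $[0,1]$. Independently for each link, declare a link launched at $s$ successful with probability $h(s)$ if it is crossed towards its source, and $v(s)$ if it is crossed towards its target. After crossing a link launched at $s$, let $R$ count the successful links among the other links of the node reached. We define
\begin{equation}
Tf=\E R,\qquad F(f)={\rm Prob}(R\ge1),\qquad N(f)=Tf-F(f)=\E(R-1)_+ .
\end{equation}
Each is a pair of functions of $s$, one for each direction of crossing. Put $\bar H(b)=\int_b^1h$, $\bar V(b)=\int_b^1v$, $H=\bar H(0)$, $V=\bar V(0)$, and
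\begin{equation}
\Phi(b)=\frac1{g(b)}\int_b^1g'h,\qquad
\Pi w(s)=\frac{A\mu\,g(s)}{D(s)}\int_0^s\frac{w(b)}{g(b)}\,db .
\end{equation}
Equation (\ref{eq:g}) and an exchange of integrals give
\begin{equation}
\Pi n'=\mu,\qquad A\int w\Phi=\int h\,\Pi w,\qquad A\int n'\Phi=\mu H .
\label{eq:dual}
\end{equation}
A node activated at $b$ has a Poisson number of successful incoming PA links, with mean $W\Phi(b)$. In case (d), a node with $x>b$ also has the uniform link that activated it, which succeeds with probability $h(b)$. Adding the means in cases (b)--(d), we find $Tf=(Kh+(m-1)v,\;K^\dagger v+Sh)$, where
\begin{align}
Kh&=aH+A\,\E\Phi(s\wedge\tau),\qquad K^\dagger v=aV+\Pi\big[e^{-ab}(v+a\bar V)\big],\nonumber\\
mSh&=a^2H+aA\,\E\Phi(s\wedge x\wedge\tau)+\Pi\big[(A+1)n'\Phi+a(1-n)h+an'\bar H\big].
\label{eq:T}
\end{align}
By Eq.~(\ref{eq:dual}), $K^\dagger$ is the transpose of $K$. The operator $S$ is symmetric, because its second term is the transpose of the sum of its last two. Hence $T$ is symmetric for the pairing
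\begin{equation}
\langle f,\tilde f\rangle=\int(h\tilde v+v\tilde h).
\end{equation}

\emph{Old nodes} - Suppose that $\gamma>3$, that is, $\varepsilon>0$. For $\beta<{\rm Re}\,\lambda<1-\beta$, put $X=B/(\lambda-\beta)$ and $Y=B/(1-\beta-\lambda)$. By Eq.~(\ref{eq:g}), $h=s^{-\lambda}$ has $A\Phi=Xs^{-\lambda}+O(s^{-\beta})$ and $\Pi h=Ys^{-\lambda}+O(1)$. Also $\Pi s^{-\beta}=O(s^{-\beta})$. For a constant vector ${\bf e}$, it follows that
\begin{equation}
T({\bf e}\,s^{-\lambda})=M{\bf e}\,s^{-\lambda}+O(s^{-\beta}),\qquad
M=\begin{pmatrix}X&m-1\\ \alpha(X+Y)+\kappa XY&Y\end{pmatrix},\qquad
\kappa=\frac{(A+1)(1+a)}{Am}.
\label{eq:power}
\end{equation}
The remainder is analytic in $\lambda$, and its bound is locally uniform. Expanding the determinant shows that $\det(1-pM)$ vanishes at $\lambda=\frac12\pm\nu$, with
\begin{equation}
\nu^2(p)=(\varepsilon-pB)^2-p^2B^2J^2,\qquad
J^2=(m-1)\Big(\kappa+\frac{2\alpha\varepsilon}B\Big)=(m-1)\Big(\frac{1+a}\mu+\frac1{Am}\Big).
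\label{eq:nu}
\end{equation}
At these two values of $\lambda$,
\begin{equation}
\Xi_\lambda=s^{-\lambda}\big(p(m-1),\,1-pX\big)\quad\text{satisfies}\quad(1-pT)\,\Xi_\lambda=O(s^{-\beta}).
\label{eq:Xi}
\end{equation}
The two exponents merge at
\begin{equation}
p_*=\frac{\varepsilon}{B(1+J)}=\frac{A(1+a)-\mu}{2A\mu(1+J)} .
\label{eq:pstar}
\end{equation}

\section{Percolation dynamics}
\label{sec:perc}

As in Ref.~\cite{gm}, each node is kept independently with probability $p$. We shall prove the following.

\medskip
\noindent\textbf{Main result.} The largest cluster contains a fraction of the $\Omega$ nodes that converges to the continuous function $G(p)$ of Eq.~(\ref{eq:G}). The threshold $p_c$ is zero if $\gamma\le3$. If $\gamma>3$, then $0<p_c\le p_*$, and $p_c$ is the largest $p$ for which $\varphi\ge pT\varphi$ has a positive integrable solution. In that case, put
\[
\omega_0=\sqrt{2\varepsilon BJ\,(p-p_c)},\qquad \lambda_c=\tfrac12-\nu(p_c).
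\]
As $p\downarrow p_c$, exactly one of three behaviors occurs:
\begin{align}
\text{I.}\quad&p_c=p_*,&G&\asymp e^{-\pi/(2\omega_0)};\label{eq:I}\\
\text{II.}\quad&p_c=p_*,&G&\asymp\omega_0^{-1}e^{-\pi/(4\omega_0)};\label{eq:II}\\
\text{III.}\quad&p_c<p_*,&G&\asymp
\begin{cases}
(p-p_c)^{\lambda_c/(1-2\lambda_c)},&\lambda_c>1/3,\\
(p-p_c)/|\ln(p-p_c)|,&\lambda_c=1/3,\\
p-p_c,&\lambda_c<1/3.
\end{cases}\label{eq:III}
\end{align}
For every $A\ge m$, all three occur along the path. Regime I holds for small $\alpha$. There is an $\alpha_c\in(0,1)$ such that II holds at $\alpha_c$ and III holds on $(\alpha_c,1)$. On this interval the exponent is continuous, diverges as $\alpha\downarrow\alpha_c$, and equals $1$ near $\alpha=1$.

For $A=m=3$, the values used for percolation in Ref.~\cite{gm}, regime I holds for $\alpha\le0.1$, with
\begin{equation}
p_c=\frac{2\alpha}{3(1-\alpha)+2\sqrt{2(1-\alpha)(1+2\alpha)}} .
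\end{equation}
Moreover, $0.1<\alpha_c<0.43$, and $G\asymp p-p_c$ for $\alpha\ge0.5$.

\subsection{Size of the giant component}

From now on, $h(s)$ and $v(s)$ are the probabilities that the source and the target, respectively, of a link launched at $s$ start an infinite branch of kept nodes in the tree. The pair $f$ is the largest solution of the first equation below, and the second gives the probability that the root is in an infinite cluster:
\begin{equation}
f=pF(f),\qquad G=\int[h+(p-h)v].
\label{eq:G}
\end{equation}
Since $m\ge2$, we have $h\ge pv$, and so $H\le G\le2H$.

\emph{Continuity} - The solution $f$ is the decreasing limit of iterates that are continuous and increasing in $p$. It is therefore right-continuous. If $H>0$, the incoming uniform links give ${\rm Prob}(R\ge2)\ge c$ for all $s$ and both directions. For $0<t<1$ we then have
\[
F(tf)=\E[1-(1-t)^R]\ge t[1+c(1-t)]F(f).
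\]
Thus $tf\le p'F(tf)$ at $p'=p/[1+c(1-t)]$, and the largest solution at $p'$ is at least $tf$. This proves left-continuity. As $f=1$ at $p=1$, we conclude that $p_c<1$ and that $H\to0$ as $p\downarrow p_c$.

\emph{Finite networks} - Local convergence bounds the largest cluster above by $[G+o(1)]\Omega$. For the lower bound we use sprinkling, as in Ref.~\cite{bjr07}. Couple the deletions at $p'<p$. Call a node a \emph{bridge} if it launches after time $1-\delta$, is kept at $p$ but not at $p'$, and its first two links are uniform and hit nodes that were already active. There are at least $c\Omega$ bridges with high probability.

The targets of these two links affect neither the later growth nor the clusters at $p'$. Given everything else, they are independent and uniform among the other nodes then active. Consider the clusters at $p'$ with at least $k$ nodes. A bridge crosses a given split of these clusters into two groups, each with at least $2\delta\Omega$ nodes, with probability at least $\delta^2$. The probability that some such split is not crossed is at most $2^{\Omega/k}(1-\delta^2)^{c\Omega}$, which tends to zero for large fixed $k$. For small $\delta$, one cluster at $p$ therefore has at least $[G(p')-2\delta-o(1)]\Omega$ nodes. Letting $\delta\to0$ and $p'\uparrow p$ proves the convergence.

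\subsection{Reduction to a planar system}

Assume that $H>0$ and that $p$ stays away from zero. The constants in this subsection are locally uniform in $\alpha$. Let $Q$ be the part of $v$ due to PA links. By (d), $Q=(p/m)\Pi j$, where
\begin{equation}
j(b)=n'(b)-\frac{e^{-ab-a\bar H(b)}}{[1+\Phi(b)]^{A+1}}
\Big\{[1-v(b)]^m+a[1-h(b)]\int_b^1(1-v)^m\Big\}.
\end{equation}

\emph{Bounds} - We claim that
\begin{gather}
cHs^{-\beta}\le\Phi\le CH/s,\qquad Q\le C\Phi\qquad(s\le\tfrac12),\label{eq:b1}\\
h+v\le C(\Phi+H),\qquad \int s^{-\beta}(\Phi\wedge1)\le CH.\label{eq:b2}
\end{gather}
Indeed, $h\ge p(1-e^{-aH})\ge cH$ gives the lower bound on $\Phi$. The function $\Phi$ decreases, and $\int\Phi\le CH$ by Eq.~(\ref{eq:dual}), which gives the upper bound. Since $DQ/g$ increases, $h\ge pQ\ge cQ(s)$ on $[s,2s]$, whence $\Phi(s)\ge cQ(s)$. Together with $\int j\le CH$, this also gives $Q\le CH$ for $s\ge\frac12$. The bound on $h+v$ now follows from ${\rm Prob}(R\ge1)\le\E R$ in cases (b) and (c). The last bound follows from $j\ge c(\Phi\wedge1)$ and $Q(1)\le CH$. Note that Eq.~(\ref{eq:b2}) implies $\int s^{-\beta}(h+v)\le CH$.

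Put $q(\Phi)=\Phi\wedge\Phi^2$, and let $|N(f)|$ be the sum of the two components of $N(f)$. For fixed $\beta<\lambda<1-\beta$,
\begin{equation}
\int s^{-\lambda}|N(f)|\asymp I(\lambda)\equiv\int s^{-\lambda}q(\Phi).
\label{eq:N}
\end{equation}
To see this, condition on the times $x,b$ of the node reached. Equation (\ref{eq:b2}) gives
\[
\E(R-1)_+\le\min\{\E R,\,\E R(R-1)\}\le C[q(\Phi(b))+H^2].
\]
The law of $b$ consists of a possible atom at $s$ and a density at most $Cs^{\beta-1}b^{-\beta}$ on $(0,s)$. Integration over $s$ gives the upper bound, since $H^2\le CI$. For the lower bound, a source has $b=s$ with probability at least $e^{-a}$. Its incoming PA links alone then contribute $A\Phi-1+(1+\Phi)^{-A}\ge cq(\Phi)$.

\emph{Differential equations} - Let $u=-\ln s\ge u_0=\ln2$, and let a dot denote $d/du$. By definition,
\[
\dot\Phi=\frac{s\mu}D(\Phi+h),\qquad \dot Q=\frac{sA}D\Big(n'Q-\frac{p\mu}m\,j\Big).
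\]
Replacing the coefficients by their limits at $s=0$ costs $O(s\Phi)=O(H)$. Discarding the terms that contain integrals of $h$ or $v$ due to uniform links also costs $O(H)$. Setting $b=s$ in cases (b) and (c) costs $O(\int\Phi)=O(H)$. With $Z=(1+\Phi)^{-A}$, we thus have, up to $O(H)$,
\[
v=Q+\alpha p(1-Z),\quad h=p[1-Z(1-v)^{m-1}],\quad
j=1+a-\frac Z{1+\Phi}\big[(1-v)^m+a(1-h)\big].
\]
By the union bound, each of these expressions lies below its linearization in $(\Phi,Q)$. Therefore
\begin{equation}
\begin{pmatrix}\dot\Phi\\ \dot Q\end{pmatrix}
=L\begin{pmatrix}\Phi\\ Q\end{pmatrix}+\begin{pmatrix}-\sigma_1\\ \sigma_2\end{pmatrix}+O(H),
\qquad 0\le\sigma_i\le Cq(\Phi),
\label{eq:ode}
\end{equation}
where
\[
L=\begin{pmatrix}\ell&\beta p(m-1)\\ -pAB[\kappa+2\alpha p+\alpha^2p^2(m-1)]&1-\ell\end{pmatrix},
\qquad \ell=\beta+pB[1+\alpha p(m-1)].
\]
One checks that $(\frac12-\ell)^2+L_{12}L_{21}=\nu^2$, so the eigenvalues of $L$ are $\frac12\pm\nu$. For any real $\lambda$, the variable $\zeta=(\lambda-\ell)\Phi-L_{12}Q$ turns the system into
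\begin{align}
\dot\Phi&=\lambda\Phi-\zeta-\sigma_1+O(H),\nonumber\\
\dot\zeta&=(1-\lambda)\zeta+\big[(\lambda-\tfrac12)^2-\nu^2\big]\Phi-(\lambda-\ell)\sigma_1-L_{12}\sigma_2+O(H).
\label{eq:zeta}
\end{align}

Let $U$ be the value of $u$ at which $\Phi=1$. By Eq.~(\ref{eq:b1}), $U\to\infty$ as $p\downarrow p_c$. Since $\dot\Phi\ge\beta\Phi$ and $g(1+\Phi)$ increases with $s$,
\begin{equation}
\Phi\le e^{-\beta(U-u)}\quad(u\le U),\qquad 1\le\Phi\le Ce^{\beta(u-U)}\quad(u\ge U).
\label{eq:U}
\end{equation}
On $[u_0,U]$, all the corrections to the linear system are thus $O(e^{-\beta d(u)}\Phi)$, where $d(u)=(u-u_0)\wedge(U-u)$.

\subsection{The threshold}

Suppose that $\beta\ge\frac12$ and $p_c>0$. Equations (\ref{eq:b1}) and (\ref{eq:b2}) give $\int_0^{1/2}s^{-\beta}(cs^{-\beta}\wedge H^{-1})\le C$, which fails as $H\to0$. Hence $p_c=0$ for $\gamma\le3$. From here on, $\gamma>3$.

If $\varphi\ge pT\varphi$ is positive and integrable, pairing it with $f=pTf-pN(f)$ gives $\langle\varphi,N(f)\rangle\le0$. Then $f=0$, and so $p\le p_c$. The choice $\varphi=s^{-1/2}(1,1)$ shows that $p_c>0$.

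Next suppose that $p_c>p_*$. On $[u_0,U]$ the ratio $r=Q/\Phi$ stays in $[0,C]$ and obeys
\[
\dot r=L_{21}+(1-2\ell)r-L_{12}r^2+O(e^{-\beta d}).
\]
The polynomial has discriminant $4\nu^2$. If $\nu^2(p_c)<0$, it is negative everywhere. If $\nu^2(p_c)\ge0$, then $p_cB>\varepsilon$ by Eq.~(\ref{eq:nu}), so $\ell>\frac12$ and all its coefficients are negative. In both cases $\dot r\le-c+Ce^{-\beta d}$ for $p$ near $p_c$. This keeps $U$ bounded, a contradiction. Hence $p_c\le p_*$.

\emph{Critical profiles} - In the next two subsections we show that $\Phi\le CHs^{-1/2}\ln(e/s)$ as $p\downarrow p_c$. Then $f/H$ has weak limit points $\varphi$, obeying the same bound with $H=1$. Equation (\ref{eq:N}) with $\lambda<\frac12$, and $q(\Phi)\le\Phi^{1+\eta}$ with small $\eta>0$, give $\int|N(f)|=o(H)$. Therefore $\varphi=p_cT\varphi$, which completes the characterization of $p_c$.

We call any positive integrable solution of $\varphi=p_cT\varphi$ a \emph{critical profile}. The derivation of Eqs.~(\ref{eq:b1}) and (\ref{eq:ode}) applies to it with $\sigma_i=0$. Both eigenvalues of $L$ are positive, so the bounded forcing has a bounded particular solution. If $p_c<p_*$, the profile is thus a combination of $\Xi_{1/2\pm\nu}$ plus a bounded function. If $p_c=p_*$, the same holds with $\Xi_{1/2}$ and $\partial_\lambda\Xi_{1/2}$. The combination is not zero, since $h\ge c\Phi$ is unbounded.

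\subsection{Transitions of finite order}

Let $p_c<p_*$, take $p$ close to $p_c$, and put $\lambda=\frac12-\nu(p)$. For $0<p\le p_*$ we have $|\frac12-\ell|>\nu$, and $\ell=\beta<\frac12$ at $p=0$. By continuity, $\lambda>\ell\ge\beta+pB$. In particular, $\Xi_\lambda$ is positive. Since $\zeta=O(e^{\beta u})$, we may integrate the second of Eqs.~(\ref{eq:zeta}) from infinity:
\begin{equation}
\zeta(u)=\int_u^\infty e^{-(1-\lambda)(t-u)}\big[(\lambda-\ell)\sigma_1+L_{12}\sigma_2\big]dt+O(H)\ge-CH .
\label{eq:zint}
\end{equation}
Then $\dot\Phi\le\lambda\Phi+CH$, and so
\begin{equation}
\Phi\le CHs^{-\lambda}.
\label{eq:up}
\end{equation}
The constant here remains bounded when $\nu$ is small.

For the opposite bound, fix $0<\eta<1$ with $\lambda(1+\eta)<1-\lambda$. Inserting $\sigma_i\le C(He^{\lambda u})^{1+\eta}$ in Eq.~(\ref{eq:zint}), and using $H\le Ce^{-\beta u}\Phi$, we find that $y=e^{-\lambda u}\Phi/H$ satisfies
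\[
\dot y\ge-Ce^{-\beta u}y-C(He^{\lambda u})^\eta,\qquad y(u_0)\ge c .
\]
Hence $\Phi\asymp Hs^{-\lambda}$ on $[s_0,\frac12]$, where $s_0$ is defined by setting $Hs_0^{-\lambda}$ equal to a small constant. Below $s_0$ we have $\Phi\le C(s_0/s)^\beta$, so that region contributes to $I(\lambda_c)$ at most a constant times what $[s_0,2s_0]$ does.

By Eq.~(\ref{eq:up}), a limit point $\varphi$ of $f/H$ does not contain $\Xi_{1/2+\nu}$. Thus $\varphi\asymp s^{-\lambda_c}$ and $\langle\varphi,f\rangle\asymp H$. The symmetry of $T$ gives $(p/p_c-1)\langle\varphi,f\rangle=p\langle\varphi,N(f)\rangle$. By Eq.~(\ref{eq:N}),
\begin{equation}
p-p_c\asymp H\int_{s_0}^1s^{-\lambda_c-2\lambda}\,ds,\qquad s_0\asymp H^{1/\lambda}.
\end{equation}
The right side is at most a positive power of $H$, and $\lambda-\lambda_c=O(p-p_c)$. We may therefore replace $\lambda$ by $\lambda_c$. The right side is then of order $H$, $H\ln(1/H)$ or $H^{(1-2\lambda_c)/\lambda_c}$, according as $\lambda_c$ is below, at or above $\frac13$. This proves Eq.~(\ref{eq:III}).

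\subsection{Transitions of infinite order}

Let $p_c=p_*$ and $\omega^2=-\nu^2(p)$. Equation (\ref{eq:nu}) gives $1/\omega=1/\omega_0+O(\omega_0)$. The linear system now oscillates with frequency $\omega$, as it does for fronts with a cutoff \cite{bd}. We must decide what part of a period fits in $[u_0,U]$.

\emph{First estimates} - Take $\lambda=\frac12$ in Eq.~(\ref{eq:zeta}), and put $w=e^{-u/2}\Phi$ and $y=e^{-u/2}\zeta$. On $[u_0,U]$,
\[
\dot w=-y+b_1w,\qquad \dot y=\omega^2w+b_2w,\qquad |b_i|\le Ce^{-\beta d},\qquad |y|\le Cw .
\]
For $b_i=0$, the propagator over a time $t$ has norm at most $C(1+t)$. Expand the full propagator from $u'$ to $u>u'$ in powers of the $b_i$, inserted at times $t_1<\dots<t_k$. These times cut $[u',u]$ into $k+1$ intervals. The one nearest to the midpoint of $[u_0,U]$ costs at most $C(1+u-u')$. Each of the others has length at most $d(t_l)$, where $t_l$ is its end nearer to the midpoint, and each $t_l$ is used once. Since $\int_{u_0}^U(1+d)e^{-\beta d}du\le C$, the series is bounded by $C(1+u-u')$. The determinant $\exp\int_{u'}^ub_1$ is of order one, so the inverse obeys the same bound. Hence
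\begin{equation}
w(u)\le C(1+|u-u'|)\,w(u')\qquad\text{for all }u,u'\in[u_0,U].
\label{eq:harn}
\end{equation}
As $w(u_0)\asymp H$ and $w(U)=e^{-U/2}$, Eqs.~(\ref{eq:U}) and (\ref{eq:harn}) yield
\begin{equation}
\Phi\le CH(1+u)e^{u/2},\qquad H\le CUe^{-U/2},\qquad
I(\lambda)\asymp e^{-(1-\lambda)U}\quad(\lambda\text{ near }\tfrac12).
\label{eq:cons}
\end{equation}
The angle $\arctan[y/(\omega w)]$ stays in $(-\frac\pi2,\frac\pi2)$ and has derivative $\omega+O(e^{-\beta d}/\omega)$. Integrating over the region $d\ge(2/\beta)\ln(1/\omega)$, we obtain
\begin{equation}
\omega U\le\pi+o(1).
\label{eq:pi}
\end{equation}

\emph{Two identities} - Write $\Xi_{1/2+i\omega}=\xi_1+i\omega\xi_2$ with $\xi_1,\xi_2$ real, and put $r_l=(1-pT)\xi_l$. These functions are even and analytic in $\omega$. Denoting by a star their limits at $p_*$, Eqs.~(\ref{eq:power}) and (\ref{eq:Xi}) give
\[
r_l^*=O(s^{-\beta}),\qquad r_l-r_l^*=O(\omega^2s^{-\beta}).
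\]
By Eqs.~(\ref{eq:N}) and (\ref{eq:cons}), $\Lambda=p\langle\xi_1^*,N(f)\rangle\asymp e^{-U/2}$. Using them at two values of $\lambda$ on either side of $\frac12$, we also get $\int|u-U|s^{-1/2}|N(f)|\,ds\le C\Lambda$. Hence $p\langle\Xi_{1/2+i\omega},N(f)\rangle=\Lambda[e^{i\omega U}+O(\omega)]$. Since $(1-pT)f=-pN(f)$ and $T$ is symmetric,
\begin{equation}
\Lambda\big[\cos\omega U+O(\omega)\big]=-\langle r_1,f\rangle,\qquad
\Lambda\Big[\frac{\sin\omega U}\omega+O(1)\Big]=-\langle r_2,f\rangle .
\label{eq:two}
\end{equation}
Both right sides are $O(H)$, by Eq.~(\ref{eq:b2}).

\emph{The alternative} - Let $\varphi=k_1\xi_1^*+k_2\xi_2^*+\chi$ be any critical profile, with $\chi$ bounded. Positivity requires $k_2\ge0$. We have $k_1r_1^*+k_2r_2^*=-(1-p_*T)\chi$, and
\[
\langle(1-p_*T)\chi,f\rangle=\langle\chi,\,(1-p_*/p)f-p_*N(f)\rangle=O(\omega^2H+e^{-cU}\Lambda).
\]
Combining the two identities (\ref{eq:two}), and using $H\le CU\Lambda\le C\Lambda/\omega$, we obtain
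\begin{equation}
k_1\big[\cos\omega U+O(\omega)\big]+k_2\Big[\frac{\sin\omega U}\omega+O(1)\Big]=O(\omega+e^{-cU}).
\end{equation}
Recall that $U\to\infty$ and that Eq.~(\ref{eq:pi}) holds. If $k_2>0$, then $\sin\omega U=O(\omega)$, and so $U=\pi/\omega+O(1)$. If $k_2=0$, then $\omega U\to\pi/2$. The term $e^{-cU}$ is then negligible, and $U=\pi/(2\omega)+O(1)$. In particular, $k_2$ vanishes either for all critical profiles or for none.

If $k_2=0$, the second identity gives $H\ge c\Lambda/\omega$. Thus $H\asymp\Lambda/\omega$, which is Eq.~(\ref{eq:II}).

If $k_2>0$, the first identity gives $\Lambda\sim\langle r_1,f\rangle\le CH$. For the converse we use
\begin{equation}
\langle r_1^*,\varphi\rangle=c_*k_2,\qquad c_*>0,
\label{eq:wr}
\end{equation}
which holds for every critical profile. To prove it, note that for $p<p_*$,
\[
\langle(1-pT)\Xi_{1/2-\nu},\varphi\rangle=(1-p/p_*)\langle\Xi_{1/2-\nu},\varphi\rangle .
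\]
As $p\uparrow p_*$, the left side tends to $\langle r_1^*,\varphi\rangle$. On the right, $1-p/p_*\sim c\nu^2$, and the pairing equals $[c'+o(1)]\int_0^\infty e^{-\nu u}[k_2u+O(1)]\,du$ with $c'>0$. This gives Eq.~(\ref{eq:wr}). Every limit point of $f/H$ is a critical profile, so every limit point of $\langle r_1,f\rangle/H$ is positive. Hence $H\asymp\Lambda$, which is Eq.~(\ref{eq:I}).

\subsection{The interpolating path}

It remains to locate the three regimes when $A\ge m$.

\emph{Small $\alpha$} - We construct a strict supersolution at $p_*$. Put $X=B/\varepsilon$, $v_0=XJ/(m-1)$ and $\rho=1/p_*$, so that
\[
\rho=X+(m-1)v_0,\qquad (m-1)v_0^2=\kappa X^2+2\alpha X .
\]
Define also
\[
a_1=(1-\beta)a,\qquad \Theta=e^{2a_1},\qquad \Delta=2a(1+\mu)e^{a_1/2},\qquad t=\frac{X-\Delta}{m-1},
\]
and suppose that $t\ge0$. From $(1+a)s/(1+as)\le n\le(1+a)s$ and Jensen's inequality, we get $\beta/s\le\mu/D\le\beta(1/s+a_1)$. Hence $(s/b)^\beta\le g(s)/g(b)\le(s/b)^\beta e^{\beta a_1(s-b)}$ for $b<s$.

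Take the trial pair $\bar\varphi=(h,v)$ with $h=g^{-1/(2\beta)}$ and $v=v_0h+t/g$. Direct integration gives
\begin{gather*}
A\Phi=X(h-1/g),\qquad 1\le1/g\le h\le s^{-1/2}e^{a_1(1-s)/2},\qquad a(1+\mu)H\le\Delta,\\
\Pi h\le Xhe^{2a_1s}\le Xh+X(\Theta-1),\qquad \frac X{2g}\le\Pi\frac1g\le\frac{X\Theta}{2g}.
\end{gather*}
Equations (\ref{eq:dual}) and (\ref{eq:T}), with $e^{-ab}\le n'\le1+a$, give
\[
Kh\le A\Phi+\Delta,\qquad K^\dagger v\le\Pi v+\Delta(v_0+t),\qquad
Sh\le\alpha A\Phi+\Pi(\kappa A\Phi+\alpha h)+\Delta .
\]
The first component of $\rho\bar\varphi-T\bar\varphi$ is then nonnegative, by the choice of $t$. In the second, the terms proportional to $h$ cancel. What remains is positive provided that
\begin{equation}
\rho v_0(\Theta-1)+\Delta(v_0+t+1)<\tfrac12(m-1)v_0^2+t\big(\rho-\tfrac12X\Theta\big).
\label{eq:cond}
\end{equation}
Under this condition, $p_c=p_*$. Moreover, $\bar\varphi=k\xi_1^*+O(s^{-\beta})$ with $k>0$. For a critical profile $\varphi$ we therefore have $0<\langle(1-p_*T)\bar\varphi,\varphi\rangle=k\langle r_1^*,\varphi\rangle$. By Eq.~(\ref{eq:wr}), we are in regime I.

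As $\alpha\to0$, we have $\Delta\to0$ and $\Theta\to1$, while $X$ stays away from zero and $J$ has a positive limit. After division by $X^2$, Eq.~(\ref{eq:cond}) is thus seen to hold for small $\alpha$. For $A=m=3$,
\[
X=\frac{3(1-\alpha)}{2\alpha},\qquad J^2=\frac{8(1+2\alpha)}{9(1-\alpha)},\qquad a_1=\frac{3\alpha(1+3\alpha)}{2(1+\alpha)} .
\]
If $\alpha\le0.1$, then $X\ge13.5$, $0.94\le J\le1.09$, $\Theta\le1.43$, $\Delta/X\le0.18$ and $0.41\le t/X\le0.5$. The left side of Eq.~(\ref{eq:cond}) is then below $0.70X^2$, and the right side is above $0.72X^2$.

\emph{Large $\alpha$} - As $\alpha\to1$, the quantities $\beta$, $B$ and $BJ$ tend to zero. Then $p_*>1$ and $\lambda_c\to0$, so the transition is linear.

For an explicit range, let $(h,v)$ be a critical profile and put $\mathcal R=\sum_{k\ge0}p_c^{k+1}K^k$. Iterating $\varphi=p_cT\varphi$ gives $h\ge(m-1)\mathcal Rv$ and $v\ge\mathcal R^\dagger Sh$. By the Schur test, the symmetric operator $(m-1)\mathcal R^\dagger S\mathcal R$ has norm at most one. On the other hand, for any $h\ge0$, Eqs.~(\ref{eq:dual}) and (\ref{eq:T}) give $\int Kh=mH$ and
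\[
m\int hSh=a^2H^2+2aA\int h\,\E\Phi(s\wedge x\wedge\tau)+A(A+1)\int n'\Phi^2\ge(a+\mu)^2H^2 .
\]
Here we used the monotonicity of $\Phi$ and the Cauchy--Schwarz inequality. Applying this to $h=\mathcal R1$, for which $H=p_c/(1-mp_c)$, we obtain
\begin{equation}
p_c\le\frac1{m+\sqrt{m(m-1)}} .
\end{equation}
For $A=m=3$ this is less than $0.184$, and
\[
(1+\alpha)^2\nu^2=\big[\alpha-\tfrac32p(1-\alpha)\big]^2-2p^2(1-\alpha)(1+2\alpha).
\]
At $p=0.184$, the bracket is positive and $\nu^2$ increases with $\alpha$ for $\alpha\ge0.43$. The right side is positive at $\alpha=0.43$ and exceeds $1/16$ at $\alpha=0.5$. Since $\nu$ decreases with $p$, we have $p_c<p_*$ for $\alpha\ge0.43$ and $\lambda_c<\frac13$ for $\alpha\ge0.5$.

\emph{The multicritical point} - We first show that $p_c$ is continuous in $\alpha$. If neither $\alpha$ nor $\alpha'$ is in regime III, both thresholds are given by the continuous formula (\ref{eq:pstar}). Otherwise, the profiles $\varphi,\varphi'$ obtained as limits of $f/H$ have a finite pairing, and
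\[
\Big|\frac1{p_c(\alpha')}-\frac1{p_c(\alpha)}\Big|
=\frac{|\langle\varphi',(T_{\alpha'}-T_\alpha)\varphi\rangle|}{\langle\varphi',\varphi\rangle}
\le\sup\frac{|(T_{\alpha'}-T_\alpha)\varphi|}{\varphi}.
\]
Both components of $\varphi$ are of order $s^{-\lambda_c}$ or $s^{-1/2}\ln(e/s)$, with $\beta<\lambda_c\le\frac12$. Differentiating $g(s)/g(b)$ with respect to $\alpha$ only multiplies it by $O(1+|\ln(s/b)|)$, which the integrals in Eq.~(\ref{eq:T}) absorb. The supremum is thus $O(|\alpha'-\alpha|)$, and continuity follows.

The set where $p_c<p_*$ is therefore open. Let $(\alpha_c,1)$ be its last component. Then $\alpha_c>0$ and $p_c(\alpha_c)=p_*(\alpha_c)$. On this interval $\lambda_c$ is continuous, with limits $\frac12$ and $0$ at the two ends. The exponent $\max\{1,\lambda_c/(1-2\lambda_c)\}$ hence takes every value in $[1,\infty)$.

Finally, by Eq.~(\ref{eq:up}), the profiles normalized by $H=1$ satisfy $\varphi\le Cs^{-1/2}$ uniformly as $\alpha\downarrow\alpha_c$. A weak limit of them is a critical profile at $\alpha_c$ with the same bound, and so with $k_2=0$. Regime II therefore holds at $\alpha_c$, and the proof is complete.

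\section{Conclusions}

In this paper we have shown that the degree exponent of model A varies analytically with $\alpha$, whereas its percolation transition changes class. The reason is a competition between the oldest nodes and the bulk. The oldest nodes form a scale-invariant structure that percolates by itself at $p_*$. The bulk lowers the threshold only when it is strong enough to produce a square-integrable eigenfunction of $T$, much as a potential well on a half-line needs a finite depth to bind a state. The situation also recalls the passage from pulled to pushed fronts \cite{vs}.

For $\alpha\to0$ and $A>m$, Eq.~(\ref{eq:pstar}) reduces to the threshold of pure PA found in Ref.~\cite{hhr}. The second moment of the degrees does not give the right threshold. For $A=m$ and $\alpha\to0$ one has $\langle k^2\rangle\sim m(m+1)/(1-2\beta)$, and the Molloy--Reed value exceeds $p_c$ by a factor that tends to $2(m+\sqrt{m^2-1})/(m+1)$, about $2.9$ for $m=3$. The exponents in regime III have the form known for uncorrelated networks \cite{cbh}, but with $\gamma$ replaced by the strictly smaller number $1+1/\lambda_c$.

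Some questions remain open. We have bracketed $\alpha_c$ without computing it, and we have not proved that regime I fills the whole interval $(0,\alpha_c)$. We have not treated model B of Ref.~\cite{gm}, whose tail exponent does not vary with $\alpha$. It would also be of interest to know whether spin models and coupled oscillators have a multicritical point along the same path.

\end{document}
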